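\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbf{Z}}\def\Q{\mathbf{Q}}\def\F{\mathbf{F}}\def\R{\mathbf{R}}\def\C{\mathbf{C}}
\def\N{\mathrm{N}}\def\bz{\mathbf{z}}\def\lra{\longrightarrow}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cS{\mathcal{S}}\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}\def\cU{\mathcal{U}}\def\cN{\mathcal{N}}\def\cW{\mathcal{W}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fc{\mathfrak{c}}\def\ff{\mathfrak{f}}
\def\RG{R\Gamma}\def\cyc{\mathrm{cyc}}\def\ab{\mathrm{ab}}\def\ETNC{\mathrm{ETNC}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Eis}{Eis}\DeclareMathOperator{\Reg}{Reg}
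\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On the equivariant Tamagawa number conjecture for an abelian CM extension: beyond the minus part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\paragraph{Abstract.}
Let $K/F$ be an abelian CM extension of a totally real field, with Galois group $G$. Dasgupta, Kakde and Silliman proved the equivariant Tamagawa number conjecture for $K/F$ over the quotient $\Z[G]/(1+c)$. We prove it over the whole ring $\Z[G]$ when $K^+/F$ is multiquadratic of any degree, split at $2$, and ramified only at primes of norm $1$ modulo $8$. We also prove it when $K^+$ is abelian over $\Q$. In the first case $F$ is arbitrary, and Leopoldt's conjecture is not assumed. The main point is a congruence modulo $2$ between the plus and minus zeta elements.
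}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $n$, and let $K$ be a CM field that is finite and abelian over $F$. Write $K^+$ for its maximal totally real subfield, $c$ for complex conjugation, and
\[ G=\Gal(K/F),\qquad H=\Gal(K^+/F),\qquad \Z[G]_-=\Z[G]/(1+c). \]
We denote by $\ETNC(K/F)$ the conjecture of Burns and Flach \cite{bf} for the pair $(h^0(\operatorname{Spec}K),\Z[G])$. Dasgupta, Kakde and Silliman \cite{dks} proved that its projection to $\Z[G]_-$ always holds. In this note we remove the projection for two classes of extensions. Since
\begin{equation}\label{e:fibre}
\Z[G]=\Z[H]\times_{\F_2[H]}\Z[G]_-,
\end{equation}
two things must be added to their theorem. One is the conjecture for $K^+/F$. The other is a congruence in $\F_2[H]$ between the two halves, which is not a formal consequence of the halves themselves.

\begin{definition}
The extension $K^+/F$ is \emph{admissible} if $H$ has exponent at most $2$, every place above $2$ splits completely in $K^+$, and every prime that ramifies in $K^+$ has norm congruent to $1$ modulo $8$.
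\end{definition}

\begin{theorem}\label{t:main}
Let $K/F$ be a finite abelian CM extension. Suppose that
\begin{enumerate}
\item[\rm(a)] $K^+/F$ is admissible, or
\item[\rm(b)] $K^+$ is abelian over $\Q$.
\end{enumerate}
Then $\ETNC(K/F)$ holds over $\Z[G]$.
\end{theorem}

Every totally real field has admissible extensions of arbitrarily large degree (Lemma~\ref{l:lift}). Nothing is assumed about the ramification of $K/K^+$. Case (b) is a short deduction from known theorems, and almost all of the paper concerns case (a).

\subsection{Consequences}

For the extensions in Theorem~\ref{t:main} we obtain the following over $\Z[G]$ itself.
\begin{itemize}
\item The Leading Term Conjecture of \cite{bks} holds for $K/F$ and its subextensions.
\item The Rubin--Stark conjecture and the refined class number formula of Mazur--Rubin and Sano hold, by \cite[Theorems 5.12 and 5.16]{bks}. This includes totally real subfields with the real places as the split places, a case that the minus part does not see.
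\item Chinburg's invariant $\Omega(K/F,3)$ vanishes, by \cite{burns}.
\end{itemize}

\subsection{Prior work and potential generalization}

When $K$ is abelian over $\Q$, the full conjecture is due to Burns--Greither \cite{bg} and Flach \cite{flach}. The theorem of \cite{dks} rests on \cite{dk,dksw} and on ideas of Bullach, Burns, Daoud and Seo \cite{bbds}.

For totally real extensions and odd $p$, Burns--Venjakob \cite{bv} and Johnston--Nickel \cite{jn} descend from the main conjecture to $s=1$. For permutation characters, \cite{jn} uses Colmez's residue formula \cite{colmez} and assumes Leopoldt's conjecture. The passage from $s=1$ to $s=0$ in tame extensions is due to Bley and Burns \cite{bb}. Results that include the prime $2$ are known for a family of quaternion fields \cite{bf2} and for certain biquadratic extensions \cite{buck}. We know of no earlier proof of the full conjecture for CM extensions of $2$-power degree, as large as one likes, over an arbitrary totally real field.

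Theorem~\ref{t:main} falls well short of $\ETNC(K/F)$ for all $K$. That statement contains Stark's conjecture for totally even characters, to which we contribute nothing. We also expect the two local conditions in (a) to be unnecessary, but we cannot remove them. Splitting at $2$ lets us avoid $2$-adic epsilon constants. The condition on norms is used to lift quadratic characters to quartic ones.

\subsection{The gluing unit}

Let $C(M)$ be the compactly supported cohomology of a $2$-adic Galois module $M$, and let $D(C(M))$ be its determinant line. The $2$-part of $\ETNC(K/F)$ asserts that a zeta element $z_0(K)$ is a basis of $D(C(\Z_2[G]))$.

Put $A=\Z_2[H]$. Twisting the theorem of \cite{dks} by the cyclotomic character gives a basis $\bz^+$ of $D(C(A(1)))$; see \S\ref{s:zeta}. Modulo $2$, the modules $A$ and $A(1)$ agree. So if $z_0(K^+)$ is a basis of $D(C(A))$, there is a unit $u(K^+)\in\F_2[H]^\times$ such that
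\[ z_0(K^+)\equiv u(K^+)\,\bz^+ \pmod 2 . \]

\begin{lemma}\label{l:glue}
For any finite abelian CM extension $K/F$, the conjecture $\ETNC(K/F)$ holds if and only if $\ETNC(K^+/F)$ holds and $u(K^+)=1$. In particular, its validity depends only on $K^+$.
\end{lemma}

\subsection{The class number formula at $s=1$}

To compute $u(K^+)$ we must first identify $\bz^+$. For a totally real field $E$, let $\bz(E)$ be the basis $\bz^+$ for the trivial extension $E/E$. Let $z_1(E)$ be the zeta element attached to the residue of $\zeta_E(s)$ at $s=1$.

\begin{theorem}\label{t:cnf}
We have $\bz(E)=\epsilon\cdot z_1(E)$, where the sign $\epsilon$ depends only on $[E:\Q]$.
\end{theorem}

When the $2$-adic regulator is nonzero, this is Colmez's formula. When it vanishes, that formula carries no information. In the spirit of \cite{bbds,dks}, we then recover the information from auxiliary extensions, here tamely ramified ones. The proof is in \S\ref{s:cnf}.

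\subsection{Duality modulo $2$}

The functional equation carries $s=1$ to $s=0$. Modulo $2$ it becomes a self-duality, and $u(K^+)$ is essentially the determinant of that self-duality. In \S\ref{s:dual} we prove the following three statements, for admissible $K^+/F$.

\begin{prop}\label{p:basis}
The element $z_0(K^+)$ is a basis of $D(C(A))$.
\end{prop}

\begin{prop}\label{p:group}
The unit $u(K^+)$ lies in the subgroup $H$ of $\F_2[H]^\times$.
\end{prop}

\begin{prop}\label{p:quad}
If $K^+/F$ is quadratic and ramified at some prime, then $u(K^+)=1$.
\end{prop}

Theorem~\ref{t:main} is deduced from these in \S\ref{s:red}.

\section{Definitions and functorial properties}

\subsection{Determinants}\label{s:det}

We write $D(C)=\bigotimes_i(\det C^i)^{(-1)^i}$ for the graded determinant line of a perfect complex. All our triangles come from cones of maps of complexes, so $D$ is multiplicative in them. The line of an acyclic complex is canonically trivial, and the line of a two-term complex $P\to P$ has a \emph{tautological} basis.

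Let $C^1\to C^2$ be a complex of free modules of ranks $a$ and $a+1$ over a local ring, and let $z$ be a basis of its determinant. Suppose given cocycles $e_1,\dots,e_r$ that extend to a basis $e_1,\dots,e_a$ of $C^1$. For $y_0,\dots,y_r\in H^2$, put
\begin{equation}\label{e:bracket}
[z;y_0,\dots,y_r]=\det(y_0,\dots,y_r,de_{r+1},\dots,de_a),
\end{equation}
computed in a basis $(f_i)$ of $C^2$ with $z=\bigwedge f_i\otimes(\bigwedge e_i)^{-1}$. This depends only on $z$ and the cohomology classes $e_1,\dots,e_r,y_0,\dots,y_r$.

In \S\ref{s:zeta} and \S\ref{s:cnf}, the symbol $\pm$ denotes a sign that \emph{depends only on $n$}. Such signs absorb all choices of convention, because negating an identification of vector spaces multiplies its determinant by $(-1)^{\dim}$.

\subsection{Zeta elements}\label{s:zeta}

Let $\Sigma$ be the set of places of $F$ above $2$ and $\infty$. Let $S\supset\Sigma$ be finite and contain all ramified places. For a Galois module $M$, finite free over a complete semilocal $\Z_2$-algebra $\Lambda$, let $C(M)$ be the fibre of
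\[ \RG(\cO_{F,S},M)\lra\bigoplus_{v\in S}\RG(F_v,M), \]
with ordinary cohomology at the real places. It is perfect, lies in degrees $1,2,3$, and commutes with base change in $\Lambda$. We write $\sigma_v$ for the arithmetic Frobenius.

Fix an isomorphism $\C\cong\C_2$. For a character $\chi$ of finite order and $j=0,1$, let $z_j(\chi)\in D(C(\C_2(\chi)(j)))$ be the image of the inverse leading term at $s=j$ under the comparison isomorphisms of \cite{bf}. Then $z_0(K)=(z_0(\chi))_{\chi\in\hat G}$. We write $z_j(E)$ for the element of the trivial character of a number field $E$. We use the following standard properties.
\begin{itemize}
\item[(Z1)] The $z_j$ are compatible with direct sums, inflation and induction.
\item[(Z2)] They are independent of $S$. Adding $v$ to $S$ changes $C(M)$ by the complex $1-\sigma_v^{-1}\colon M^{I_v}\to M^{I_v}$, which is given its tautological basis.
\item[(Z3)] If $L_S(\chi^{-1},0)\ne0$, then the complex is acyclic and $z_0(\chi)=L_S(\chi^{-1},0)^{-1}$.
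\end{itemize}

We describe $z_1(F)$ for $S=\Sigma$. Put $\cO_2=\cO_F\otimes\Z_2$ and $U=1+4\cO_2$. Let $\cE$ be the group of totally positive units that lie in $U$, and let $h_U$ be the order of the ray class group modulo $4\infty$. Order the real places. Call a basis of $\cO_F$ \emph{positive} if it is positively oriented in $F\otimes\R$, and a basis $(\varepsilon_i)$ of $\cE$ positive if $(\log\varepsilon_1,\dots,\log\varepsilon_{n-1},1)$ is.

Kummer theory gives a map
\begin{equation}\label{e:kummer}
[\,\cE\otimes\Z_2\to U\,]\lra\tau_{\le2}C(\Z_2(1)),
\end{equation}
with source in degrees $1,2$. By class field theory, the only cohomology of its cone is the $2$-part of the ray class group, in degree $2$. Also $H^3=\Z_2$ by the invariant map. Positive bases of $\cE$ and of $4\cO_F\subset\log U$ therefore give an element $b\in D(C(\Z_2(1)))\otimes\Q_2$. Each ray class contributes to the residue of $\zeta_{F,\Sigma}$ the regulator of $\cE$ divided by the covolume of $4\cO_F$. Hence
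\begin{equation}\label{e:z1}
z_1(F)=\pm h_U^{-1}b.
\end{equation}

The main input from the literature is the following.

\begin{theorem}[{\cite[Theorem 1 and \S1.1]{dks}}]\label{t:dks}
For every finite abelian CM extension $K/F$, the projection of $\ETNC(K/F)$ to $\Z[G]_-$ holds. In particular, the minus component of $z_0(K)$ is a basis of $D(C(\Z_2[G]_-))$.
\end{theorem}

By (Z1), these bases are compatible along the tower $K(\mu_{2^j})$. Let $\rho\colon G_F\to\Lambda^\times$ be a continuous character that factors through such a tower and has $\rho(c)=-1$. Passing to the limit and changing base, we get a basis
\[ \bz(\rho)\in D(C(\Lambda(\rho))), \]
compatible with base change and with enlarging $S$. By definition, $\bz^+=\bz(\rho)$ for $\Lambda(\rho)=A(1)$, and $\bz(F)=\bz(\chi_\cyc)$.

If $\chi$ is an even quadratic character with field $F_\chi$, then after inverting $2$,
\begin{equation}\label{e:artin}
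\bz(F_\chi)=\bz(\chi_\cyc)\otimes\bz(\chi_\cyc\chi).
\end{equation}
Indeed, both sides extend to the family of odd characters of $\Gal(F(\mu_{2^\infty})/F)$, and they agree at those of finite order by (Z1).

For local $\Lambda$, represent $C(\Lambda(\rho))$ by $\Lambda^a\xrightarrow{d}\Lambda^{a+1}\xrightarrow{\partial}\Lambda$, with bases that represent $\bz(\rho)$. The image of $\partial$ is generated by the elements $\rho(g)\chi_\cyc(g)^{-1}-1$. For a prime $\fc\notin S$, let $\Theta_{S,\fc}(\rho)\in\Lambda$ be the image of the limit of the $\fc$-smoothed Stickelberger elements $\sum_\sigma\zeta_{S,\fc}(\sigma,0)\sigma^{-1}$. For every $y\in\Lambda^{a+1}$ we have
\begin{equation}\label{e:theta}
(1-\rho(\sigma_\fc)^{-1}\N\fc)\,\det(y,de_1,\dots,de_a)=\pm\Theta_{S,\fc}(\rho)\,\partial y .
\end{equation}
It suffices to check this in the universal case, and hence at odd characters of finite order. There it follows from (Z3), and both sides vanish when the $L$-value does.

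\subsection{Duality}\label{s:duality}

Let $N=\Hom_\Lambda(M,\Lambda)(1)$. Put $\Loc_v(N)=\RG(F_v,N)$ for finite $v$. For real $v$, let $\Loc_v(N)$ be the part in degrees $0,1,2$ of the standard periodic complex. Put $\Loc=\bigoplus_{v\in S}\Loc_v$. Poitou--Tate duality, in the form given by cup products on cochains \cite[Chapters 5 and 6]{nek}, yields a triangle
\begin{equation}\label{e:PT}
C(N)\lra C(M)^\vee[-3]\lra\Loc(N).
\end{equation}
Its middle term is $\RG(\cO_{F,S},N)$ with the real local terms of degree at least $3$ removed. We obtain an isomorphism, compatible with base change,
\[ \Phi\colon D(C(N))\otimes D(\Loc(N))\xrightarrow{\ \sim\ } D(C(M)). \]
The cup product is commutative up to homotopy. So the dual of \eqref{e:PT} is the triangle with $M$ and $N$ exchanged, via local duality on $\Loc$. We refer to this as the \emph{symmetry} of duality.

We now fix a \emph{standard basis} $\ell$ of $D(\Loc(N))$ in the cases we need. At $v\in\Sigma$, the module $N$ will be $\Z_2(1)\otimes\Lambda$, through a fixed embedding $\overline F\to\overline F_v$. There we take any basis defined over $\Z_2$; its reduction modulo $2$ is unique. At an odd prime $v$ of norm $q$, the maximal pro-$2$ quotient of $G_{F_v}$ has generators $\sigma,\tau$ and the relation $\sigma\tau\sigma^{-1}=\tau^q$. Then $\Loc_v(N)$ is the Fox complex $N\to N^2\to N$, with
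\begin{equation}\label{e:fox}
d^0x=((\tau-1)x,(\sigma-1)x),\qquad d^1(x_\tau,x_\sigma)=\Bigl(\sigma-\sum_{i<q}\tau^i\Bigr)x_\tau+(1-\tau^q)x_\sigma ,
\end{equation}
and we take its obvious basis. When this complex is acyclic, the basis maps to $\det(d^01,y)/d^1y$ for any $y$ with $d^1y$ invertible.

\section{The class number formula}\label{s:cnf}

We prove Theorem~\ref{t:cnf} for $E=F$. Define $\nu\in\Z_2$ by $\bz(F)=\nu^{-1}b$. By \eqref{e:z1}, we must show that $\nu=\pm h_U$. We compute one leading term of a Stickelberger element in two ways.

\subsection{Auxiliary primes}\label{s:aux}

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_2$-extension. A generator $\gamma$ gives a surjection $x_\cyc\colon G_F\to\Z_2$. We also write $x_\cyc(\alpha)$ for the corresponding multiple of $\log\N\alpha$, where $\alpha\in U$.

Choose a $\Z_2$-basis $y_0,\dots,y_{n-1}$ of $U$ such that $y_1,\dots,y_{n-1}$ have norm $1$, and such that the logarithms have determinant $1$ in a positive basis of $4\cO_F$. Choose $\gamma$ so that $x_\cyc(y_0)=2^k$. Let $\log'\colon U\to\Z_2^{n-1}$ be the coordinates along $y_1,\dots,y_{n-1}$.

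Fix $m$ and put $R=\Z/2^m$. Choose $m'\ge m$ such that $(1+T)^{2^{m'}}=1$ in $R[T]/(T^{n+2})$. An \emph{auxiliary system of level $m$} consists of the following data.
\begin{itemize}
\item An integer $M\ge m+m'+k$.
\item Primes $q_0,\dots,q_{n-1},\fc$ of degree one and distinct odd residue characteristics, with totally positive generators $\pi_0,\dots,\pi_{n-1},\pi_\fc\in U$. We require that, modulo $2^{M+m}$, the value $x_\cyc(\pi_0)$ is $2^M$ and the other values are $0$.
\item A character $x\colon G_F\to\Z/2^{m'}$, unramified at all places outside $Q=\{q_0,\dots,q_{n-1}\}$, the real places included.
\end{itemize}
All these primes have norm $1$ modulo $2^{m+m'}$. Let $\ell_v\colon F_v^\times\to\Z/2^{m'}$ be the local component of $-x$. Thus $x((y))=\sum_{q\in Q}\ell_q(y)$ for $y$ prime to $Q$. Define
\[ \Reg=\det\bigl(\log'\alpha,\ \ell_{q_0}(\alpha),\dots,\ell_{q_{n-1}}(\alpha)\bigr)_\alpha\in R, \]
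where $\alpha$ runs over a positive basis of $\cE$, followed by $\pi_1,\dots,\pi_{n-1},\pi_\fc$.

Put $\Lambda=R[[\Gamma]][T]/(T^{n+1})$ and
\[ \Psi=\gamma^{x_\cyc}(1+T)^x,\qquad \Theta=\Theta_{\Sigma\cup Q,\fc}(\chi_\cyc\Psi^{-1}),\qquad J=(\gamma^{2^M}-1),\qquad \Pi=\sum_{j<2^M}\gamma^j . \]

\begin{prop}\label{p:an}
$\Theta\equiv\pm(h_U/2^k)\,\Reg\cdot T^n\Pi\pmod J$.
\end{prop}

\begin{prop}\label{p:alg}
$2^k\Theta\equiv\pm\nu\,\Reg\cdot T^n\Pi\pmod J$.
\end{prop}

\begin{lemma}\label{l:primes}
There is a constant $m_0$ such that, for every $m\ge m_0$, some auxiliary system of level $m$ has $\Reg\not\equiv0\pmod{2^{m_0}}$.
\end{lemma}

Together these give $\nu\equiv\pm h_U\pmod{2^{m-m_0}}$ for all large $m$, which proves Theorem~\ref{t:cnf}.

\subsection{An Eisenstein class and its boundary}

The class constructed here is a form of the topological polylogarithm of \cite{bkl}. We need to know its boundary as well as its values.

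Let $L=\cO_F\otimes\Z_{(2)}$. Let $\Delta$ be the group of totally positive $\alpha\in L^\times$ with $\N\alpha\equiv1\pmod{2^m}$, and put $\mathbb G=L\rtimes\Delta$. Let $\cS$ be the $R$-valued Schwartz functions on the finite adeles of $F$ away from $2$. Let $\cC$ be the locally constant $R$-valued functions on $\cO_2$. The Haar integral $I\colon\cS\to R$, normalized to give the integral adeles volume $1$, is $\mathbb G$-invariant. With $\cS^0=\ker I$ we have an exact sequence
\begin{equation}\label{e:S0}
0\lra\cS^0\otimes\cC\lra\cS\otimes\cC\xrightarrow{\ I\ }\cC\lra0 .
\end{equation}

By Shapiro's lemma, $H_j(L,\cS\otimes\cC)$ is the colimit under transfer of the groups $H_j(a\cO_F,R)$, for integers $a\geq 1$. The transfer multiplies by $a^{n-j}$, so the colimit is $0$ for $j\ne n$ and $R$ for $j=n$. The same argument with $2$-powers $a$ applies to $H_j(L',\cC)$, for every lattice $L'$ that spans $L$ over $\Z_{(2)}$, and hence to $H_j(L,\cC)$. In degree $n$, the map $I$ sends the generator to $[\cO_F]\otimes1$.

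Since $R$ is self-injective, it follows that $\Ext^*_{\mathbb G}(\cS^0\otimes\cC,R)=0$. It also follows that there is a unique class $\varrho\in\Ext^n_{\mathbb G}(\cC,R)$ with $\varrho([\cO_F]\otimes1)=1$.

Let $P_\bullet$ be the complex of locally finite rational polyhedral $R$-chains in $F\otimes\R$ that are periodic under some lattice of $F$. Its homology is the same colimit of the homology of tori, so $P_\bullet\simeq R[n]$. Define
\[ i\colon\cS\otimes\cC\lra P_0,\qquad f\longmapsto\sum_{y\in L}f(y)[y]. \]
The class of $i$ in $\Ext^n_{\mathbb G}(\cS\otimes\cC,R)$ is $\pm\varrho\circ I$. To see this, note that the translates of the faces of a fundamental cube for $\cO_F$ span the Koszul complex of $\cO_F$ acting on its periodic functions. That complex is a tensor product of $n$ complexes of rank one, and in rank one the claim is that the difference operator sends $y\mapsto y$ to $1$.

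Let $\mathbf e$ be the last coordinate vector of $F\otimes\R=\R^n$. It lies in no proper rational subspace. Let $s\colon P_n\to R$ be the multiplicity of a chain at $-t\mathbf e$, for small $t>0$. This map is $\Delta$-invariant and sends the fundamental class to $1$.

On a projective resolution of $\cS^0\otimes\cC$, the map $i$ has a $\mathbb G$-equivariant null-homotopy $h$, unique up to homotopy. We define
\[ \Eis=s\circ h\in\Ext^{n-1}_\Delta(\cS^0\otimes\cC,R). \]

\begin{lemma}\label{l:eis}
\begin{enumerate}
\item[\rm(1)] The image of $\Eis$ under the connecting map of \eqref{e:S0} is $\pm\varrho|_\Delta$.
\item[\rm(2)] Let $\fa$ be an integral ideal prime to $2\N\fc$. Let $f_0$ be an $\cE$-invariant integer-valued function on $\fa^{-1}$, with period prime to $\N\fc$, and let $f=f_0\cdot(1-\N\fc\cdot1_{\fc\fa^{-1}})$. Let $Z(f)$ be the value at $s=0$ of $\sum f(y)\N y^{-s}$, summed over totally positive $y$ modulo $\cE$. Then $\Eis([\cE]\otimes f)=\pm Z(f)$ in $R$.
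\item[\rm(3)] Let $U'\subset U$ be an open subgroup whose norms are $1$ modulo $2^m$. For $\alpha_1,\dots,\alpha_n\in\Delta\cap U'$,
\[ \varrho(\alpha_1\wedge\dots\wedge\alpha_n\otimes1_{U'})=\pm\det(\log\alpha_1,\dots,\log\alpha_n)/[\cO_2:\log U'], \]
where the determinant is taken in a positive basis of $\cO_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Resolve \eqref{e:S0} by a termwise split sequence of projective resolutions, and extend $h$ to the middle one. Then $i-dh-hd$ factors through the resolution of $\cC$, where it represents $\pm\varrho$. Composing with $s$ leaves $-shd$, which represents the connecting map applied to $\Eis$, up to sign.

(2) Let $\cN$ be the module of functions on $\fa^{-1}$ with the following property: for some $a$ prime to $\N\fc$, the function is periodic under $a\fc\fa^{-1}$ and sums to zero over each orbit of $a\fa^{-1}/a\fc\fa^{-1}$. Then $f\in\cN\subset\cS^0\otimes\cC$.

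For $v\in\cE$, put $(t_vf)(y)=f(y+v)$. The operator $1-t_v$ is invertible on $\cN$, because $t_v^a$ is killed by the $\N\fc$-th cyclotomic polynomial. Hence $H_*(\fa^{-1},\cN)=0$, and any $(\fa^{-1}\rtimes\cE)$-equivariant null-homotopy of $i|_\cN$ computes $\Eis$. On the standard resolution of $\cE$, one such is
\[ (v_0,\dots,v_j)\otimes f\longmapsto\sum_y\Bigl(\prod_i(t_{v_i}-1)^{-1}f\Bigr)(y)\,\bigl[y-\square(v_0,\dots,v_j)\bigr], \]
where $\square$ is the oriented parallelepiped spanned by the $v_i$. Applying $s$ in degree $n-1$ gives
\[ \pm\sgn\det(v_1,\dots,v_n)\sum_{y\in\square^*}\Bigl(\prod_i(1-t_{v_i})^{-1}f\Bigr)(y). \]
Here, for a set $X$, we write $X^*$ for the set of $y$ such that $y+t\mathbf e$ lies in the interior of $X$ for small $t>0$.

Shintani \cite{shintani} showed that if $\xi$ is an additive character with all $\xi(v_i)\ne1$, then the Dirichlet series of $\xi$ over $y+\sum\Z_{\ge0}v_i$ takes the value $\xi(y)/\prod(1-\xi(v_i))$ at $s=0$. So the last sum is the value at $s=0$ of the Dirichlet series of $f$ over $C^*$, where $C$ is the cone spanned by the $v_i$.

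Finally, $[\cE]=\sum_{\sigma\in S_{n-1}}\sgn(\sigma)(v_{\sigma,1},\dots,v_{\sigma,n})$ with $v_{\sigma,i}=\varepsilon_{\sigma(1)}\cdots\varepsilon_{\sigma(i-1)}$. By \cite{df,cdg}, the cones $C_\sigma^*$ with weights $\pm\sgn(\sigma)\sgn\det(v_\sigma)$ form a signed fundamental domain for $\cE$ on the positive orthant. This proves (2).

(3) Let $\mathbb A$ be the profinite group of affine maps of $\Z_2^n$ with determinant $1$ modulo $2^m$. The continuous cohomology $H^j(\Z_2^n,R[[\Z_2^n]])$ is $R$ for $j=n$ and zero otherwise. So there is a canonical class in $H^n(\mathbb A,R[[\Z_2^n]])$, and by uniqueness it pulls back to $\varrho$.

Evaluate this class on the constant function. We get a class in $H^n(\mathbb A,R)$ whose restriction to $\Z_2^n$ is $\pm$ the cup product of the $n$ coordinates. Let $\mathbb A_\kappa$ be the subgroup of maps whose linear part is $1$ modulo $2^\kappa$. The colimit of the groups $H^n(\mathbb A_\kappa,R)$ is $H^n(\Z_2^n,R)$. Hence, for large $\kappa$, the class on $\mathbb A_\kappa$ is $\pm$ the cup product of the coordinates of the translation part.

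Put $U_\kappa=1+2^\kappa\cO_2$, and take $a\in L\cap U'$. The class $[\cO_F]\otimes1$ is the corestriction of $[2^\kappa\cO_F]\otimes1_{aU_\kappa}$. So $\varrho$ restricts to the canonical class of the coset $aU_\kappa=a+2^\kappa\cO_2$. In the coordinate $y'=(y-a)/2^\kappa$, an element $\alpha\in U_\kappa$ acts by
\[ y'\longmapsto\alpha y'+a(\alpha-1)/2^\kappa . \]
Since $\N a\equiv1\pmod{2^m}$, we get
\[ \varrho(\alpha_1\wedge\dots\wedge\alpha_n\otimes1_{aU_\kappa})=\pm\det(\log\alpha_i)/2^{\kappa n}\qquad\text{for }\alpha_i\in\Delta\cap U_\kappa. \]
For general $\alpha_i$, let $\Z^n$ act through them on $U'/U_\kappa$, with stabilizer of index $j$. There are $[U':U_\kappa]/j$ orbits. Each contributes $\pm j\det(\log\alpha_i)/2^{\kappa n}$, and (3) follows.
\end{proof}

\subsection{The leading term, analytically}

\begin{proof}[Proof of Proposition~\ref{p:an}]
Put $B=R[T]/(T^{n+1})$ and $\kappa_v=(1+T)^{\ell_v}$. Let $U'\subset U$ be the subgroup on which $x_\cyc\equiv0\pmod{2^M}$. Let $\fa$ run over representatives of the $2^{M-k}h_U$ ray classes modulo $U'\infty$, integral and prime to $2$ and to the auxiliary residue characteristics. Writing ideals as $y\fa$, we find
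\begin{equation}\label{e:partial}
\Theta\equiv\sum_\fa\Psi(\fa)\N\fa^{-1}Z(f_\fa)\pmod J .
\end{equation}
Here $f_\fa$ has component $1_{U'}$ at $2$, component $\kappa_q1_{\cO_q^\times}$ at $q\in Q$, component $1_{\cO_\fc}-\N\fc\,1_{\fc\cO_\fc}$ at $\fc$, and the characteristic function of $\fa^{-1}$ elsewhere. We define $Z(f_\fa)$ by lifting $f_\fa$ to a function with values in $\Z[\Z/2^{m'}]$. Modulo $2^m$, the component at $\fc$ is $\kappa_\fc1_{\cO_\fc^\times}$.

Number the primes of $Q\cup\{\fc\}$ as $v_1,\dots,v_{n+1}$, with $\fc$ last. Let $\cE'$ be the group of rank $2n$ generated by $\cE$ and the generators of these primes. For each such $v$, let $\cS_v$ be the $B$-valued Schwartz functions on $F_v$ that are invariant under $(\cO_v^\times)^{2^{m'}}$. Since $\N v\equiv1\pmod{2^{m+m'}}$, the Haar integral on $\cS_v$ is evaluation at $0$.

Let $\alpha\in\cE'$ act on $\cS_v$ by $(\alpha\phi)(y)=\kappa_v(\alpha)\phi(\alpha^{-1}y)$. We have $\prod_v\kappa_v=1$ on $\cE'$, so the tensor product of these actions is the usual one.

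Following Spie{\ss} \cite{spiess}, consider the coboundaries of two functions on $F_v^\times$:
\[ \theta_v=d(\kappa_v1_{\cO_v}),\qquad \eta_v=d\Bigl(\frac{\kappa_v-1}{T}\,1_{\cO_v}\Bigr). \]
Near $0$, the function $\theta_v(\alpha)$ vanishes and $\eta_v(\alpha)$ is the constant $(1-\kappa_v(\alpha))/T$. So both are cocycles with values in $\cS_v$, and
\[ \theta_v=d(1_{\cO_v})+T\eta_v,\qquad I\theta_v=0,\qquad I\eta_v\equiv-\ell_v\pmod T . \]

Let $\theta$ be the cup product of the $\theta_v$, tensored with the remaining components of $f_\fa$. Each $\theta_v$ factors through $\ord_v$ and sends a uniformizer to $-\kappa_v1_{\cO_v^\times}$. Hence $\theta\cap[\cE']=\pm[\cE]\otimes f_\fa$ in $H_{n-1}(\cE',\cS^0\otimes\cC\otimes B)$.

Since $T^{n+1}=0$, in $\cS\otimes\cC\otimes B$ we have $\theta=d\omega$, where
\[ \omega=\sum_{j=1}^{n+1}\pm T^{j-1}\eta_{v_1}\cup\dots\cup\eta_{v_{j-1}}\cup1_{\cO_{v_j}}\cup\theta_{v_{j+1}}\cup\dots\cup\theta_{v_{n+1}} \]
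is again tensored with the remaining components. Only the last term survives integration, so
\[ I\omega=\pm T^n\N\fa\cdot\ell_{q_0}\cup\dots\cup\ell_{q_{n-1}}\otimes1_{U'} . \]
Lemma~\ref{l:eis} now gives
\[ Z(f_\fa)=\pm T^n\N\fa\cdot\det\bigl(x_\cyc(\alpha)/2^M,\ \log'\alpha,\ \ell_{q_0}(\alpha),\dots,\ell_{q_{n-1}}(\alpha)\bigr)_\alpha, \]
where $\alpha$ runs over the basis of $\cE'$. The first column is $1$ at $\pi_0$ and $0$ elsewhere, so the determinant is $\pm\Reg$. Finally, $\sum_\fa\Psi(\fa)\equiv(h_U/2^k)\Pi$ modulo $(J,T)$. Substituting in \eqref{e:partial} completes the proof.
\end{proof}

\subsection{The leading term, cohomologically}

\begin{proof}[Proof of Proposition~\ref{p:alg}]
Take $S=\Sigma\cup Q$, and represent $C=C(\Lambda(\chi_\cyc\Psi^{-1}))$ as in \eqref{e:theta}. Normalize the basis of $C^3$ to have invariant $1$ under the augmentation $\Lambda\to R$.

Modulo $T$ we have $\partial=(\gamma-1)\partial'$, with $\partial'$ surjective. Choose the basis $f_0,\dots,f_a$ of $C^2$ so that $\partial'$ is the $f_0$-coordinate. Under the augmentation, $H^2$ becomes $G_{F,S}^\ab/2^m$ and $\partial'$ becomes $\pm x_\cyc$.

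The Gysin map at $\fc$ gives $y\in C^2$ whose class under the augmentation is $\pm\sigma_\fc$, and such that $\partial y$ is $1-\Psi(\fc)$ times a unit of augmentation $1$. The element $1-\Psi(\fc)$ is not a zero-divisor. So \eqref{e:theta} shows that $\Theta$ is $\pm\det(y,de_1,\dots,de_a)$, up to that unit.

For $q\in Q$, the complex \eqref{e:fox} is a Koszul complex, and its shift maps to $C$. Let $e_q\in C^1$ be the image of its generator in degree $0$. The kernel of $\bigoplus_{v\in S}H^0(F_v,\mu_2)\to H^1(C(\mu_2))$ is the diagonal. Hence the $e_q$ are part of a basis of $C^1$, and we list them first. From \eqref{e:fox} we read off elements $w_q\in C^2$ such that
\[ de_q\equiv Tw_q\pmod{(J,T^2)},\qquad \partial'w_q\equiv\pm\ord_q(w_q)\frac{x_\cyc(q)}{2^M}\,\Pi\pmod J . \]
Here the class of $w_q$ under the augmentation is the Bockstein $\pm x\cup e_q\in F_q^\times/2^m$.

Modulo $(J,T)$, the functional $\partial'$ thus kills $y$, the $w_q$ with $q\ne q_0$, and the $de_j$ with $j>n$. Expand the determinant along $f_0$. Multiplication by $T^n\Pi$ factors through the augmentation, so in the notation \eqref{e:bracket} over $R$ we get
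\[ \Theta\equiv\pm T^n\Pi\,\ord_{q_0}(w_{q_0})\,[\bz;f_0,\sigma_\fc,w_{q_1},\dots,w_{q_{n-1}}]\pmod J . \]
Replacing $f_0$ by $y_0\in U$ multiplies the bracket by $\pm2^k$.

To evaluate the bracket, let $\cE_Q$ be generated by $\cE$ and $\pi_0,\dots,\pi_{n-1}$. The analogue of \eqref{e:kummer} is
\[ \Bigl[\cE_Q\otimes\Z_2\to U\times\prod_{q\in Q}\widehat{F_q^\times}\Bigr]\lra\tau_{\le2}C(\Z_2(1)), \]
and it has the same cone. Resolve $\widehat{F_q^\times}$ by a generator $t_q$ of the units and a uniformizer $s_q$, with the relation $e_q\mapsto(\N q-1)t_q$.

The target can be represented by a complex that contains the source, with quotient $\Z_2^j\to\Z_2^j$ in degrees $1,2$. By (Z2) and the definition of $\nu$, the determinant of this quotient map is $\pm\nu$ modulo $2^m$, in bases representing $\bz$. Also $\sigma_\fc$ is the image of $\pi_\fc^{\pm1}$. Hence the bracket with $y_0$ is $\pm\nu$ times the determinant of
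\[ y_0,\quad \pi_\fc,\quad w_{q_1},\dots,w_{q_{n-1}},\quad\text{and a basis of }\cE_Q \]
in $U/2^m\oplus\bigoplus_qF_q^\times/2^m$.

The $2^m$-th Hilbert symbol on $F_q^\times$ is alternating, with $t_q,s_q$ as a symplectic basis. Since $w_q=\pm x\cup e_q$, it follows that $\det(w_q,\alpha)=\pm\ell_q(\alpha)$ for $\alpha\in F_q^\times$. So for $i\ge1$, the vector $w_{q_i}$ replaces the two coordinates at $q_i$ by $\ell_{q_i}$. The vector $\pi_0$ removes the coordinate $s_{q_0}$, and $y_0$ removes the first coordinate of $U$. The factor $\ord_{q_0}(w_{q_0})=\pm\ell_{q_0}(t_{q_0})$ turns the coordinate $t_{q_0}$ into $\ell_{q_0}$. What remains is $\pm\Reg$.
\end{proof}

\subsection{Choosing the primes}

\begin{proof}[Proof of Lemma~\ref{l:primes}]
Let $b_0$ be the $2$-part of $2[\cO_F^\times:\cE]$. Let $\cW$ be generated by $\cE$ and totally positive generators of finitely many odd primes. We first prove the following.
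\begin{quote}
Let $\alpha\in U$ have norm $1$ modulo $2^{m'}$, and let $\psi\in b_0\Hom(\cW,\Z/2^{m'})$. There are infinitely many primes $q$ of degree one with a totally positive generator as close to $\alpha^{b_0}$ as we wish, and with a surjection $\ell_q^0\colon(\cO_F/q)^\times\to\Z/2^{m'}$ that restricts to $\psi$.
\end{quote}
Suppose that $w\in\cW$ is a $2^{m'}$-th power in $F^\ab$. Its Kummer class is then killed by $c-1=-2$, so $w^{b_0}\in\cW^{2^{m'}}$. By duality, the image of $\Gal(\overline F/F^\ab)$ in $\Hom(\cW,\mu_{2^{m'}})$ contains all multiples of $b_0$. Take $g\in G_F$ inducing the ray class of $\alpha$. It fixes $\mu_{2^{m'}}$. Adjust $g^{b_0}$ by an element of $\Gal(\overline F/F^\ab)$ so that its Kummer character is $\psi$, and apply Chebotarev's theorem. This proves the claim.

Let $\delta$ be the rank of the kernel of $\cE\otimes\Z_2\to U$. Choose a basis of $\cE\otimes\Z_2$ containing a basis $\varepsilon_1,\dots,\varepsilon_\delta$ of this kernel. Choose $\alpha_1,\dots,\alpha_\delta\in U$ of norm $1$ that generate, together with $\cE$, a subgroup of finite index in the norm one elements. Put $\alpha_i=1$ for $i>\delta$. Take $M$ large, and apply the claim as follows.
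\begin{itemize}
\item For $1\le i\le n-1$, take $\pi_i$ close to $\alpha_i^{b_0}$. On $\cE$, let $\ell^0_{q_i}$ be $b_0$ times the coordinate of $\varepsilon_i$ if $i\le\delta$, and zero otherwise.
\item Take $\pi_0$ close to $y_0^{2^{M-k}}$, with $\sum_{q\in Q}\ell_q^0=0$ on $\cE$. The values $\ell^0_{q_0}(\pi_i)\in\{0,b_0\}$ are at our disposal.
\end{itemize}
Then choose $\fc$, by a ray class condition, with $\pi_\fc$ close to $1$ and $\sum_q\ell_q^0(\pi_\fc)=1$.

Put $h=2h_U\,\#(\cO_F/4)^\times$. For an ideal $\fa$ prime to $2Q$, write $\fa^h=(\alpha)$ with $\alpha\in U$ totally positive, and put $x(\fa)=\sum_q\ell_q^0(\alpha)$. This is a character unramified outside $Q$. It has $\ell_q=h\ell_q^0$ on $\cO_q^\times$, and $x(\fc)=h$.

Replacing the column $\ell_{q_0}$ by $\sum_q\ell_q$ shows that $\Reg=\pm h\Reg'$, where
\[ \Reg'=\det(\log'\alpha,\ell_{q_1}(\alpha),\dots,\ell_{q_{n-1}}(\alpha))_\alpha \]
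and $\alpha$ runs over the basis of $\cE$ and $\pi_1,\dots,\pi_{n-1}$.

The determinant $\Reg'$ is affine in each entry $Y_i=\ell_{q_i}(\pi_i)$. The coefficient of $\prod_{i>\delta}Y_i$ is a block triangular determinant. Up to a unit, it is the reduction of a nonzero $d_0\in\Z_2$ that does not depend on $m$. By the product formula, changing $\ell_{q_0}^0(\pi_i)$ from $0$ to $b_0$ changes $Y_i$ by $-hb_0$ and changes no other entry. The alternating sum of $\Reg'$ over these choices for $i>\delta$ is therefore a unit times $(hb_0)^{n-1-\delta}d_0$. So one of the choices gives $\Reg$ of bounded valuation.
\end{proof}

\section{Duality modulo $2$}\label{s:dual}

In this section $K^+/F$ is admissible. We take $S=\Sigma\cup S'$, where $S'$ is a finite set of primes of norm $1$ modulo $4$ that contains the ramified primes. We identify an element of $A\otimes\Q_2$ with a function on $\hat H$.

\subsection{The functional equation}

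Write $K^+=F(\sqrt{a_1},\dots,\sqrt{a_r})$ with $\#H=2^r$ and each $a_i$ a unit above $2$. For $\chi\in\hat H$, let $\sqrt{a_\chi}$ be the product of the $\sqrt{a_i}$ on which $H$ acts by $\chi$. Then $(a_\chi)=\ff_\chi\fb_\chi^2$, where $\ff_\chi$ is the conductor. Our fixed embeddings place $\sqrt{a_\chi}$ in $F_v$ for each $v\in\Sigma$. Define
\[ \mu(\chi)=\N\fb_\chi\prod_{v\mid\infty}\sgn_v\sqrt{a_\chi}\ \prod_{v\mid2}\N_{F_v/\Q_2}(\sqrt{a_\chi})^{-1}\in\Z_2^\times . \]
For $v\in S'$, put $\delta_v(\chi)=-1$ if $\chi$ is trivial on the decomposition group at $v$, and $\delta_v(\chi)=1$ otherwise. Put $\delta=\prod_{v\in S'}\delta_v$.

\begin{lemma}\label{l:units}
The functions $\mu$ and $\delta$ are units of $A$ whose reductions modulo $2$ lie in $H$.
\end{lemma}

\begin{proof}
For $g\in H$ and $t\in\Z_2^\times$, the function equal to $t$ when $\chi(g)=-1$, and to $1$ otherwise, is $\frac{1+t}2+\frac{1-t}2g$. This is a unit of $A$, congruent to $g^{(t-1)/2}$ modulo $2$. Each ramified prime has a norm that is a square in $\Z_2$, and $\N\fb_\chi=\sqrt{\N a_\chi}/\sqrt{\N\ff_\chi}$ for compatible choices of square roots. So $\mu$ is a product of such functions, with $g$ either a generator of an inertia group or an element of the basis of $H$ dual to the $a_i$.

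Write characters additively. Then $\delta_v(\chi)=(-1)^{(1+\chi(\tau_v))(1+\chi(\sigma_v))}$. The quadratic function $\sum_v\chi(\tau_v)\chi(\sigma_v)$ has polarization $\sum_{v\in S'}(a_\chi,a_{\chi'})_v$, because $-1$ is a square at each $v\in S'$. This sum vanishes by Hilbert reciprocity. Hence the exponent of $\delta$ is affine in $\chi$, and $\delta\in\pm H$.
\end{proof}

The next lemma makes the tame case of \cite{bb} explicit in our situation. Together with Lemma~\ref{l:units}, it proves Proposition~\ref{p:basis}.

\begin{lemma}\label{l:fe}
For a suitable standard basis $\ell$, we have $z_0(K^+)=\Phi(\bz^+\otimes\mu\delta\,\ell)$.
\end{lemma}

\begin{proof}
First let $E$ be totally real of degree $d$, and let $S$ consist of its places above $2$ and $\infty$. Define $e(E)$ by $z_0(E)=\Phi(z_1(E)\otimes e(E))$. The leading terms of $\zeta_E$ at $0$ and $1$ are $-hR/2$ and $2^{d-1}hR/\sqrt{d_E}$, and the global units cancel in \eqref{e:PT}. So $e(E)$ is the tensor product of the following factors:
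\begin{itemize}
\item the obvious bases of the three-term complexes at the real places;
\item the inverse of the wedge of a positive basis of $\cO_E$, placed in $\bigoplus_{v\mid2}H^1(E_v,\Q_2(1))$ by the exponential;
\item for each $v\mid2$, a factor depending only on $E_v$, which accounts for the valuation, the invariant and the Euler factor;
\item a sign depending only on $d$.
\end{itemize}
The element $e(F)$ is a basis over $\Z_2$. Indeed $z_0(F)$ is one by the class number formula, and $z_1(F)$ is one by Theorem~\ref{t:cnf}.

Now take $E=F_\chi$ with $\chi\ne1$. The places of $\Sigma$ split in $E$, and $\cO_E$ contains $\cO_F\oplus\sqrt{a_\chi}\,\fb_\chi^{-1}$ with index $2^n$. Embed this lattice by $x+y\sqrt{a_\chi}\mapsto(x+y\sqrt{a_\chi},x-y\sqrt{a_\chi})$, both at $2$ and at $\infty$. Comparing determinants gives $e(F_\chi)=\mu(\chi)\,e(F)^{\otimes2}$, up to a sign depending only on $n$. By (Z1), the contribution of $\Sigma$ for the character $\chi$ is thus $\mu(\chi)e(F)$, up to that sign.

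By (Z2), adding a prime $v$ of norm $q$ to $S$ contributes a further factor $e_v\in D(\Loc_v)\otimes\Q_2$. We compare it with the standard basis $\ell_v^{\mathrm{st}}$ of \eqref{e:fox}.

If $\chi$ is ramified at $v$, the complex is rationally acyclic and $e_v$ maps to $1$, while $\ell_v^{\mathrm{st}}$ maps to $-1$. For unramified characters, $e_v$ is defined in the universal family, where $\sigma$ acts by $q\zeta$. There it maps to the ratio of Euler factors $(1-(q\zeta)^{-1})/(1-\zeta)$. The basis $\ell_v^{\mathrm{st}}$ maps to $-(q\zeta-1)/(q\zeta-q)$, which is $\zeta$ times that ratio. In all cases, therefore, $e_v=-\delta_v(\chi)\ell_v^{\mathrm{st}}$.

Combining this with Theorem~\ref{t:cnf} and \eqref{e:artin}, we obtain
\[ z_0(K^+)=\Phi(\bz^+\otimes\epsilon'\mu\delta\,\ell). \]
Here $\epsilon'(1)=1$, and $\epsilon'(\chi)$ is the same sign for all $\chi\ne1$, depending only on $n$.

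To find this sign, take $F$ cyclic over $\Q$ of degree $n$. Take $K^+=F(\sqrt{p_1},\sqrt{p_2})$, for primes $p_i\equiv1\pmod8$ unramified in $F$. Then $z_0(K^+)$ is a basis by \cite{flach}, so $\epsilon'\in A$. The function $(1,-1,-1,-1)$ is $-1+\frac12\sum_{g\in H}g$, which is not in $A$. Hence $\epsilon'=1$.
\end{proof}

Modulo $2$ we have $M=N=\F_2[H]$. Define $u_0\in\F_2[H]^\times$ by $\Phi(\xi\otimes\ell)=u_0\xi$, for any basis $\xi$ of $D(C(\F_2[H]))$. Lemma~\ref{l:fe} gives
\begin{equation}\label{e:u}
u(K^+)=\overline\mu\,\overline\delta\,u_0 .
\end{equation}

\subsection{Quartic lifts}

Call a quadratic character admissible if its field is.

\begin{lemma}\label{l:lift}
\begin{enumerate}
\item[\rm(1)] There are infinitely many admissible characters of prime conductor.
\item[\rm(2)] An admissible character $\chi$ of conductor $\ff$ lifts to a character $\tilde\chi\colon G_F\to\Z/4$ that is trivial at $\Sigma$ and ramified only at primes of norm $1$ modulo $4$. If $\ff\ne1$, we can arrange that the ramified primes not dividing $\ff$ split in $F_\chi$.
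\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a set of odd primes. Consider the map
\[ \prod_{v\in\Sigma}F_v^\times/2\times\prod_{v\notin\Sigma\cup\mathcal P}\cO_v^\times/2\lra G_F^\ab/2 . \]
Its kernel comes from the group $Y_{\mathcal P}$ of classes in $F^\times/2$ that have even valuation at all odd primes and are squares at the primes of $\mathcal P$. A character of the source that kills $Y_{\mathcal P}$ extends to $G_F^\ab/2$.

(1) The group $Y_\emptyset$ is finite and contains $-1$ and $2$. For $q$ split in $F(\sqrt{Y_\emptyset})$, extend the quadratic character of $\cO_q^\times$.

(2) The obstruction to lifting is $\chi\cup\chi=(a_\chi,-1)$. It vanishes at every place, so some lift $\tilde\chi_0$ exists. If $\ff=1$, let $\mathcal P$ be the set of odd primes that split in $F(\sqrt{-1})$. Otherwise let $\mathcal P$ consist of the divisors of $\ff$ and the odd primes that split in $F_\chi(\sqrt{-1})$. In both cases $Y_{\mathcal P}=\langle-1\rangle$, by Chebotarev's theorem.

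On the source of the map above, $\tilde\chi_0$ is quadratic. For $v\in\mathcal P$ we have $\tilde\chi_{0,v}(-1)=0$, because $\chi_v(\sqrt{-1})$ is trivial. So by reciprocity, this quadratic character kills $-1$. Extend it, and subtract the extension from $\tilde\chi_0$.
\end{proof}

For any finite collection of such lifts, the order of the inertia group at a prime $q$ divides $(\N q-1)/2$. Hence in characteristic $2$ we have $\sum_{i<\N q}\tau^i=1$, and \eqref{e:fox} is a Koszul complex.

\begin{proof}[Proof of Proposition~\ref{p:group}]
By \eqref{e:u} and Lemma~\ref{l:units}, it suffices to show that $u_0\in H$. Lift a basis of $\hat H$ by Lemma~\ref{l:lift}, and enlarge $S'$ to contain the ramified primes. We get a character $G_F\to\tilde H=(\Z/4)^r$. Let $B=\F_2[\tilde H]$, with the involution $\#$ that inverts group elements. Let $W$ be the associated free $B$-module of rank one. Its Tate dual is $W^\#$.

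Choose a basis $\xi$ of $D(C(W))$, and write $\Phi(\xi\otimes\ell)=x\,\xi^\#$ with $x\in B^\times$. The involution is trivial on $\F_2[H]$, so $x$ maps to $u_0$. Applying $\#$ gives $\Phi(\xi^\#\otimes\ell^\#)=x^\#\xi$. By the symmetry of duality, $xx^\#$ is the value of the local duality pairing on $\ell\otimes\ell^\#$.

This value is $1$. At $\Sigma$, everything is defined over $\F_2$. At $q\in S'$, we may compute in the universal family in which $\sigma$ is an indeterminate and $\tau$ has order dividing $(\N q-1)/2$. There the two Koszul complexes are generically acyclic, and both standard bases map to $1$. Thus
\[ xx^\#=1 . \]

We finish with an elementary argument on unitary units (compare \cite{bs}). Write $u_0=\sum_hu_hh$, and fix $g\ne1$ in $H$. No lift of $g$ to $\tilde H$ is its own inverse. Sum the coefficients of $xx^\#=1$ over representatives of these lifts modulo inversion. The result is
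\[ \sum_{\{h,hg\}}u_hu_{hg}=0, \]
where the sum is over the cosets of $\langle g\rangle$. Hence, in $\F_2[H]\otimes H$,
\[ u_0\cdot\sum_hu_h\,h\otimes h=1\otimes h_0,\qquad\text{where }h_0=\prod_hh^{u_h}. \]
Since $u_0^2=1$, this gives $\sum_hu_h\,h\otimes h=\sum_hu_h\,h\otimes h_0$. So $u_h=0$ for $h\ne h_0$, and $u_0=h_0$.
\end{proof}

\subsection{The quadratic case}

We first compute the determinant of a self-duality to first order. This is an analogue of Milnor's duality theorem for Reidemeister torsion \cite{milnor}. Let $B=\F_2[T]/(T^3)$, with the involution $1+T\mapsto(1+T)^{-1}$, and write $\dagger$ for the conjugate dual. The involution is trivial modulo $T^2$.

\begin{lemma}\label{l:parity}
Let $P$ be a perfect complex over $B$ in degrees $0$ to $3$. Let $\varphi\colon P\to P^\dagger[-3]$ be a quasi-isomorphism homotopic to its transpose. Let $\beta$ be the pairing on $H^1(P\otimes\F_2)$ obtained from $\varphi$ and the Bockstein map. Then $\beta$ is symmetric, and $\varphi$ acts on $D(P\otimes B/T^2)$ as $(1+T)^{\rank\beta}$.
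\end{lemma}

\begin{proof}
Take $P$ minimal, so that $d\equiv0\pmod T$ and each $\varphi_i$ is invertible. The homotopy gives
\[ \varphi_3^\dagger=\varphi_0+h^1d^0,\qquad \varphi_2^\dagger=\varphi_1+h^2d^1+d^{2\dagger}h^1 . \]
Since $\varphi_1d^0=d^{2\dagger}\varphi_0$, the two terms in $h^1$ contribute equal traces, which cancel. So modulo $T^2$, the determinant of $\varphi$ is $1+\tr(\varphi_1^{-1}h^2d^1)$.

Consider the sesquilinear form $\Omega=\varphi_2d^1=d^{1\dagger}\varphi_1$ on $P^1$, and write it as $T\beta+T^2\beta_2$. We have $\Omega^\dagger=\Omega+d^{1\dagger}h^2d^1$, and the involution sends $T$ to $T+T^2$. Hence $\beta$ is symmetric, and
\[ d^{1\dagger}h^2d^1=T^2\beta',\qquad\text{where }\beta'=\beta+\beta_2+\beta_2^t . \]
Let $(y_i)$ and $(y_i')$ be dual bases for $\beta$ on a complement to its radical. The trace above is $T\sum_i\beta'(y_i,y_i')$. The tensor $\sum y_i\otimes y_i'$ is symmetric, so $\beta_2+\beta_2^t$ contributes zero. The term $\beta$ contributes $\rank\beta$.
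\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quad}]
Let $K^+=F(\sqrt a)$, with character $\chi$, conductor $\ff\ne1$ and $(a)=\ff\fb^2$. Write $H=\{1,g\}$, and let $j$ be the number of primes dividing $\ff$. Choose $\tilde\chi$ as in Lemma~\ref{l:lift}. Put $W=B$, with Galois action $(1+T)^{\tilde\chi}$, so that $W/T^2=\F_2[H]$.

Let $S'$ consist of the primes ramified in $\tilde\chi$, together with some primes of norm $1$ modulo $4$ at which $\tilde\chi$ is trivial; these will be chosen below. The primes of $S'$ not dividing $\ff$ split in $K^+$. Hence
\begin{equation}\label{e:mudelta}
\overline\delta=g^j,\qquad\overline\mu=g^{(\mu(\chi)-1)/2}.
\end{equation}

\medskip\noindent\emph{Local conditions.} We define a self-dual subcomplex $\cU$ of $\Loc(W)$, in degrees $0$ and $1$.

The Hilbert pairing on $\bigoplus_{v\in\Sigma}F_v^\times/2$ is a nondegenerate symmetric form of even dimension over $\F_2$. So it has a Lagrangian subspace $V$. This contains $-1$, because $(y,y)=(y,-1)$. At $\Sigma$, take $\cU=(H^0\oplus V[-1])\otimes B$.

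At $q\in S'$, we can choose $\sigma$ with $\tilde\chi(\sigma)=0$. Let $\cU_q$ be the subcomplex of \eqref{e:fox} spanned by degree $0$ and the coordinate $x_\tau$. To see that it is isotropic, let $2^i$ be the $2$-part of $\N q-1$. Then $\cU_q$ is already defined over $\F_2[t]/(t^{2^i-1})$, where $\tau=1+t$. The pairing of $\cU_q$ with its conjugate is an element killed by $t$, and so is a multiple of $t^{2^i-2}$. This element vanishes in $B$, because $i\ge2$ and $t^{2^{i-1}}$ maps to $0$.

As $\cU\otimes\cU$ vanishes in degree $3$, the null-homotopy of the pairing is unique. We obtain a canonical map $\Loc(W)/\cU\to\cU^\dagger[-2]$. It is an isomorphism, as one checks modulo $T$.

Modulo $T^2$, this isomorphism gives a basis $\ell_\cU$ of $D(\Loc)$. At the places that split in $K^+$, it is defined over $\F_2$ and so agrees with $\ell$. At $q\mid\ff$, it comes from an isomorphism between two-term complexes over $B$ with differentials $\tau-1$ and $\tau^{-1}-1$. The ratio of its two components is $\tau^{\pm1}$ modulo the annihilator $(T^2)$ of $\tau-1$. Hence $\ell_\cU=g^j\ell$.

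Let $\cL$ be the Selmer complex with local conditions $\cU$. It sits in the triangles
\[ C(W)\to\cL\to\cU\qquad\text{and}\qquad\cL\to C(W)^\dagger[-3]\to\Loc(W)/\cU . \]
Poitou--Tate duality identifies the second with the dual of the first. This gives a quasi-isomorphism $\varphi\colon\cL\to\cL^\dagger[-3]$, homotopic to its transpose. Modulo $T^2$ we get $\Phi(\xi\otimes\ell_\cU)=\det(\varphi)\,\xi$. By Lemma~\ref{l:parity}, $u_0=g^{j+\rank\beta}$. In view of \eqref{e:u} and \eqref{e:mudelta}, it remains to prove that
\begin{equation}\label{e:goal}
\rank\beta\equiv(\mu(\chi)-1)/2\pmod2 .
\end{equation}

\medskip\noindent\emph{The Selmer group.} The group $\Sel=H^1(\cL\otimes\F_2)$ is a subgroup of $F^\times/2$, and it contains $-1$. It also contains $a$, which is the Bockstein of $1\in H^0$. Since $d^2=0$ modulo $T^3$, the class $a$ lies in the radical of $\beta$.

We now shrink $\Sel$, as in \cite{mr}. Suppose that $y\in\Sel$ is not in $\langle a,-1\rangle$. Then $\sqrt y$ does not lie in the field generated by $\sqrt{-1}$ and the field of $\tilde\chi$. Choose a prime $q\notin S$ that splits in the latter field and at which $y$ is not a square, and add it to $S'$.

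By reciprocity with $y$, every class in the new Selmer group has even valuation at $q$. The condition $\cU_q$ is a ramified line, so the class is a square at $q$. Thus the new Selmer group is a proper subgroup of the old one. Repeating this, we may assume that $\Sel=\langle a,-1\rangle$. Then $\rank\beta=\beta(-1,-1)$.

\medskip\noindent\emph{The Bockstein pairing.} We have $H^1(F,\F_2[H])=(K^+)^\times/2$. The maps to and from $H^1(F,\F_2)$ are the norm and the inclusion. Let $X\in(K^+)^\times$ have norm $-1$ modulo squares. Locally, $X$ differs from a class satisfying the local conditions by a family $d_v\in F_v^\times/2$. Here the condition outside $S$ is the unramified one. The Bockstein of $-1$ is the image of $(d_v)$ in $H^2(\cL\otimes\F_2)$, so
\[ \beta(-1,-1)=\sum_v(d_v,-1)_v . \]
Write the field of $\tilde\chi$ as $K^+(\sqrt z)$. Then $z$ has norm $a$ modulo squares, and we may take $X=z\sqrt a$. There are three kinds of places.
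\begin{itemize}
\item At $\Sigma$, the element $z$ is a square, so $X=(\sqrt a,-\sqrt a)$. Since $-1\in V$, we may take $d_v=\sqrt a$. The symbol is the sign of $\sqrt a$ if $v$ is real. It is the class of $\N_{F_v/\Q_2}\sqrt a$ modulo $4$ if $v\mid2$.
\item At odd primes of norm $1$ modulo $4$, the symbol is trivial.
\item At primes of norm $3$ modulo $4$, the character $\tilde\chi$ is unramified, so $z$ has even valuation. The symbol is $\ord_v(d_v)\equiv\ord_v\fb\pmod 2$. These places together give the class of $\N\fb$ modulo $4$.
\end{itemize}
The total is $(\mu(\chi)-1)/2$, which proves \eqref{e:goal}.
\end{proof}

\section{Reductions}\label{s:red}

\begin{proof}[Proof of Lemma~\ref{l:glue}]
Rationally, and at odd primes, the conjecture is the sum of its plus and minus parts. The minus part holds by Theorem~\ref{t:dks}.

At $2$ we use \eqref{e:fibre}. The element $z_0(K)$ is a basis if and only if its two components are bases with the same reduction in $D(C(\F_2[H]))$. The minus component is $\bz(\rho)$, for the tautological character $\rho\colon G_F\to\Z_2[G]_-^\times$. This character and the character defining $A(1)$ have the same reduction to $\F_2[H]^\times$. Both factor through $\Gal(K(\mu_{2^\infty})/F)$. Since $\bz$ commutes with base change, the minus component and $\bz^+$ have the same reduction. So the two components of $z_0(K)$ agree modulo $2$ exactly when $u(K^+)=1$.
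\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In case (b), the CM field $K^+(\sqrt{-1})$ is abelian over $\Q$. The conjecture holds for $K^+(\sqrt{-1})/F$ by \cite{bg,flach}, and hence for $K/F$ by Lemma~\ref{l:glue}.

In case (a), every nontrivial $\chi\in\hat H$ is quadratic, and its zeta element is the quotient of those of $F_\chi$ and $F$. So the class number formula gives the rationality part of $\ETNC(K^+/F)$. It also gives the $p$-part for odd $p$, since $\Z_p[H]$ is a product of copies of $\Z_p$. The $2$-part is Proposition~\ref{p:basis}.

By Proposition~\ref{p:group}, $u(K^+)$ lies in $H$. Its formation commutes with passage to quotients of $H$. So it suffices to show that $u(F_\chi)=1$ for each admissible quadratic character $\chi$. If $\chi$ is ramified, this is Proposition~\ref{p:quad}.

If $\chi$ is unramified, choose a ramified admissible character $\chi'$ by Lemma~\ref{l:lift}. The unit $u(F_\chi F_{\chi'})$ is a group element, by Proposition~\ref{p:group}. It is killed by the ramified characters $\chi'$ and $\chi\chi'$, so it is trivial. Thus $u(F_\chi)=1$ in this case too.

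Hence $u(K^+)=1$, and Lemma~\ref{l:glue} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bkl} A.~Beilinson, G.~Kings, A.~Levin, \emph{Topological polylogarithms and $p$-adic interpolation of $L$-values of totally real fields}, Math. Ann. 371 (2018).

\bibitem{bb} W.~Bley, D.~Burns, \emph{Equivariant epsilon constants, discriminants and \'etale cohomology}, Proc. London Math. Soc. 87 (2003).

\bibitem{bs} A.~Bovdi, A.~Sakach, \emph{The unitary subgroup of the multiplicative group of the modular group algebra of a finite abelian $p$-group}, Mat. Zametki 45 (1989).

\bibitem{buck} P.~Buckingham, \emph{The equivalence of Rubin's conjecture and the ETNC/LRNC for certain biquadratic extensions}, Glasgow Math. J. 56 (2014).

\bibitem{bbds} D.~Bullach, D.~Burns, A.~Daoud, S.~Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.

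\bibitem{burns} D.~Burns, \emph{Equivariant Tamagawa numbers and Galois module theory I}, Compositio Math. 129 (2001).

\bibitem{bf} D.~Burns, M.~Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. 6 (2001).

\bibitem{bf2} D.~Burns, M.~Flach, \emph{Tamagawa numbers for motives with (noncommutative) coefficients II}, Amer. J. Math. 125 (2003).

\bibitem{bg} D.~Burns, C.~Greither, \emph{On the equivariant Tamagawa number conjecture for Tate motives}, Invent. Math. 153 (2003).

\bibitem{bks} D.~Burns, M.~Kurihara, T.~Sano, \emph{On zeta elements for $\mathbb G_m$}, Doc. Math. 21 (2016).

\bibitem{bv} D.~Burns, O.~Venjakob, \emph{On descent theory and main conjectures in non-commutative Iwasawa theory}, J. Inst. Math. Jussieu 10 (2011).

\bibitem{cdg} P.~Charollois, S.~Dasgupta, M.~Greenberg, \emph{Integral Eisenstein cocycles on $\mathbf{GL}_n$, II: Shintani's method}, Comment. Math. Helv. 90 (2015).

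\bibitem{colmez} P.~Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. 91 (1988).

\bibitem{dk} S.~Dasgupta, M.~Kakde, \emph{On the Brumer--Stark conjecture}, Ann. of Math. 197 (2023).

\bibitem{dks} S.~Dasgupta, M.~Kakde, J.~Silliman, \emph{On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field}, arXiv:2312.09849.

\bibitem{dksw} S.~Dasgupta, M.~Kakde, J.~Silliman, J.~Wang, \emph{The Brumer--Stark conjecture over $\Z$}, arXiv:2310.16399.

\bibitem{df} F.~Diaz y Diaz, E.~Friedman, \emph{Signed fundamental domains for totally real number fields}, Proc. London Math. Soc. 108 (2014).

\bibitem{flach} M.~Flach, \emph{On the cyclotomic main conjecture for the prime $2$}, J. reine angew. Math. 661 (2011).

\bibitem{jn} H.~Johnston, A.~Nickel, \emph{On the $p$-adic Stark conjecture at $s=1$ and applications}, J. London Math. Soc. 101 (2020).

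\bibitem{mr} B.~Mazur, K.~Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).

\bibitem{milnor} J.~Milnor, \emph{A duality theorem for Reidemeister torsion}, Ann. of Math. 76 (1962).

\bibitem{nek} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem{shintani} T.~Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo 23 (1976).

\bibitem{spiess} M.~Spie{\ss}, \emph{Shintani cocycles and the order of vanishing of $p$-adic Hecke $L$-series at $s=0$}, Math. Ann. 359 (2014).

\end{thebibliography}

\end{document}
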